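# The geometric Kannan–Lovász–Simonovits lemma, level intervals, and the covariogram of a logarithmically concave function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aim of this note is to give a short proof of the sharp dimension-free inequality that Nazarov, Sodin, and Volberg named the geometric Kannan–Lovász–Simonovits lemma. We show that its delicate one-dimensional case follows by integrating a single elementary inequality over the level intervals of the density. This works for all logarithmically concave densities at once, so no rearrangement and no reduction to an extremal density is needed.

The passage from $\mathbb R^n$ to the line uses the classical bisection method, and we prove in full the small part of it that we need. The only result on convexity that we quote is Prékopa's theorem on marginals.

## §1. The Geometric Kannan–Lovász–Simonovits Lemma

Our subject is the following result of Nazarov, Sodin, and Volberg [DI1]. A *convex body* is a compact convex set with non-empty interior, and $|\cdot|$ denotes one-dimensional Lebesgue measure.

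**Proposition:** *Let $\mathcal E$ be a closed subset of a convex body $\mathcal F\subset\mathbb R^n$. For $\lambda>1$, define the core of $\mathcal E$ by*
$$
\mathcal E_{\lambda,\mathcal F}:=\Bigl\{\mathbf x\in\mathcal E:\ |\mathcal E\cap\mathcal J|\ge\tfrac{\lambda-1}{\lambda}|\mathcal J|\ \text{ for all intervals $\mathcal J$ with }\mathbf x\in\mathcal J\subset\mathcal F\Bigr\}.
$$
*Then*
$$
\frac{\operatorname{Vol}(\mathcal E_{\lambda,\mathcal F})}{\operatorname{Vol}(\mathcal F)}\le\left[\frac{\operatorname{Vol}(\mathcal E)}{\operatorname{Vol}(\mathcal F)}\right]^{\lambda}.
$$

**Remark:** From now on, $t:=1/\lambda$ and $\mathcal A:=\mathcal E_{\lambda,\mathcal F}$. Cutting each interval at $\mathbf x$, we see that a point $\mathbf x\in\mathcal E$ belongs to $\mathcal A$ exactly when
$$
\int_0^1\mathbf 1_{\mathcal E}\bigl((1-s)\mathbf x+s\mathbf y\bigr)\,ds\ge 1-t\qquad\text{for all }\mathbf y\in\mathcal F.
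$$
The function $\mathbf 1_{\mathcal E}$ is bounded and upper semicontinuous, so by Fatou's lemma this condition survives limits in $\mathbf x$. Hence $\mathcal A$ is compact.

**Proof of the Proposition:** A function $h\ge0$ is *logarithmically concave* if $h(sx+(1-s)y)\ge h(x)^s h(y)^{1-s}$ for all $x,y$ and $0<s<1$. We shall use the Brunn–Minkowski theorem in the following standard form.

**Prékopa's theorem [BM1]:** *If $h:\mathbb R^k\times\mathbb R^m\to[0,\infty)$ is logarithmically concave and $H(x):=\int_{\mathbb R^m}h(x,y)\,dy$ is finite for all $x$, then $H$ is logarithmically concave.*

We may assume that $\mathcal E\neq\varnothing$. For a convex body $\mathcal K$, write
$$
m_{\mathcal K}(\mathcal S):=\frac{\operatorname{Vol}(\mathcal S\cap\mathcal K)}{\operatorname{Vol}(\mathcal K)}.
$$
Fix $\delta>0$ and put
$$
\mathcal B:=\{\mathbf x\in\mathcal F:\ \operatorname{dist}(\mathbf x,\mathcal E)\ge3\delta\}.
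$$
These compact sets increase to $\mathcal F\setminus\mathcal E$ as $\delta\downarrow0$. It therefore suffices to prove the inequality
$$
m_{\mathcal K}(\mathcal A)^t+m_{\mathcal K}(\mathcal B)\le1\tag{$*$}
$$
for $\mathcal K=\mathcal F$. Here is its one-dimensional counterpart, which is proved in the Appendix.

**Lemma:** *Let $f$ be a logarithmically concave probability density on $\mathbb R$ that vanishes outside a compact interval $I$, and let $0<t<1$. Suppose that $A,B\subset I$ are disjoint compact sets, and that $|B\cap J|\le t|J|$ for every interval $J\subset I$ with an endpoint in $A$. Then*
$$
\Bigl[\int_A f\Bigr]^t+\int_B f\le1.
$$

Call a convex body a *$\delta$-needle* if it lies within distance $\delta$ of some line. The lemma disposes of such bodies at once.

**Claim:** *Inequality $(*)$ holds for every $\delta$-needle $\mathcal K\subset\mathcal F$.*

**Proof of the claim:** Identify the line with $\mathbb R$, let $\mathbb P$ be the orthogonal projection onto it, and set
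$$
I:=\mathbb P\mathcal K,\qquad A:=\mathbb P(\mathcal A\cap\mathcal K),\qquad B:=\mathbb P(\mathcal B\cap\mathcal K).
$$
Two points of $\mathcal K$ with the same projection are at most $2\delta$ apart. Consequently, *no point of $\mathcal E\cap\mathcal K$ projects into $B$*. In particular, the compact sets $A$ and $B$ are disjoint.

Let $J$ be an interval with distinct endpoints $x\in A$ and $y\in I$. Choose $\mathbf x\in\mathcal A\cap\mathcal K$ and $\mathbf y\in\mathcal K$ projecting to them. The part of the segment $[\mathbf x,\mathbf y]$ lying over $B$ avoids $\mathcal E$. Since $\mathbf x\in\mathcal A$, its relative length is at most $t$. Projection preserves relative length along the segment, so $|B\cap J|\le t|J|$.

By Prékopa's theorem, the image of $m_{\mathcal K}$ under $\mathbb P$ has a logarithmically concave density $f$. As $m_{\mathcal K}(\mathcal A)\le\int_Af$ and $m_{\mathcal K}(\mathcal B)\le\int_Bf$, the lemma gives $(*)$. $\square$

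## §2. Reduction to a single needle

Call a convex body $\mathcal K\subset\mathcal F$ *admissible* if
$$
m_{\mathcal K}(\mathcal A)=m_{\mathcal F}(\mathcal A)\qquad\text{and}\qquad m_{\mathcal K}(\mathcal B)\ge m_{\mathcal F}(\mathcal B).
$$

**Claim:** *There is an admissible $\delta$-needle.*

**Proof of the claim:** If $n=1$, take $\mathcal F$ itself. Let $n\ge2$. By an *axis* we mean an affine subspace $\{x_i=p,\ x_j=q\}$ with $i<j$ and $p,q\in\mathbb Q$.

Given an admissible body $\mathcal K$ and an axis, rotate a half-space about the axis:
$$
\mathcal H_\theta:=\{\mathbf x:\ (x_i-p)\cos\theta+(x_j-q)\sin\theta\ge0\}.
$$
The continuous function
$$
\varphi(\theta):=\int_{\mathcal K\cap\mathcal H_\theta}\bigl(\mathbf 1_{\mathcal A}-m_{\mathcal F}(\mathcal A)\bigr)\,d\mathbf x
$$
satisfies $\varphi(\theta+\pi)=-\varphi(\theta)$, so it vanishes at some $\theta$. Split $\mathcal K$ into $\mathcal K\cap\mathcal H_\theta$ and $\mathcal K\cap\mathcal H_{\theta+\pi}$, discarding a piece if it has volume zero. The proportion of $\mathcal A$ in each remaining piece equals $m_{\mathcal F}(\mathcal A)$, and the proportions of $\mathcal B$ have weighted average $m_{\mathcal K}(\mathcal B)$. Thus one of the pieces is admissible.

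Enumerate the axes and, starting from $\mathcal F$, make such a cut for each of them in turn. We obtain admissible bodies $\mathcal K_1\supset\mathcal K_2\supset\cdots$.

Their intersection $\mathcal K_\infty$ lies on a line. Otherwise it would contain a non-degenerate triangle. Since a matrix of rank two has a non-zero $2\times2$ minor, the projection of this triangle onto some coordinate plane $(x_i,x_j)$ would also be non-degenerate, and would have a rational interior point $(p,q)$. But the cut made for the axis $\{x_i=p,\ x_j=q\}$ confines this projection to a half-plane with $(p,q)$ on its boundary, a contradiction.

By compactness, $\mathcal K_k$ lies within distance $\delta$ of that line for all large $k$. $\square$

For the needle $\mathcal K$ just found, the claim of §1 gives
$$
m_{\mathcal F}(\mathcal A)^t+m_{\mathcal F}(\mathcal B)\le m_{\mathcal K}(\mathcal A)^t+m_{\mathcal K}(\mathcal B)\le1.
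$$
Letting $\delta\downarrow0$, we get $m_{\mathcal F}(\mathcal A)^{1/\lambda}\le m_{\mathcal F}(\mathcal E)$, which is the Proposition. $\square$

**Remark:** It is noted in [DI1] that volume may be replaced by any measure $\mu$ with a logarithmically concave density. The proof above covers this case, with "convex body" read as "compact convex set of positive $\mu$-measure". Indeed, we used only that hyperplanes are null sets and that the restriction of the measure to a convex body has logarithmically concave marginals.

For a non-compact convex set $\mathcal F$ with $0<\mu(\mathcal F)<\infty$, exhaust its interior by an increasing sequence of convex bodies $\mathcal F_k$. Then $\mathcal E_{\lambda,\mathcal F}\cap\mathcal F_k\subset(\mathcal E\cap\mathcal F_k)_{\lambda,\mathcal F_k}$, and the inequality follows on letting $k\to\infty$.

**Remarks on earlier proofs:** Bisection goes back to Payne and Weinberger [ND1] and to Gromov and Milman [ND2]. The version in §2, which uses rational axes and keeps one piece at each step, is the opening step of the localization lemma of Lovász and Simonovits [ND3]. The idea of projecting a thin body after leaving a margin around $\mathcal E$, instead of passing to a limiting measure, is taken from [DI1]. We claim no novelty for either step.

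The difference lies in dimension one. In [DI1], the complementary intervals of the core are sorted into regular and exceptional ones. The set is modified twice on the exceptional interval, and the density is rearranged and then replaced by an exponential. Four numerical inequalities control these changes.

Bobkov and Nazarov [DI2] and Fradelizi [DI3] extended the Proposition to $s$-concave measures, also by localization. Fradelizi needs to consider only special densities on a segment, namely exponential ones in the logarithmically concave case. That reduction rests on the Krein–Milman theorem and on the description of extreme measures by Fradelizi and Guédon [ND4]. Bobkov and Melbourne [DI4], reviewing these proofs, describe the one-dimensional case as "rather delicate".

The argument below leaves both the sets and the density unchanged, and it uses no description of extreme measures. As far as we know, it is new.

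## Appendix: Proof of the lemma

Put $a:=\int_Af$. We may assume that $a>0$. Call the sets $J_u:=\{f>u\}$, $u>0$, the *layers* of $f$. They are nested subintervals of $I$, possibly empty, and
$$
\int_Sf=\int_0^\infty|S\cap J_u|\,du
$$
for every measurable set $S$. For $s\ge0$, let
$$
G(s):=\int_{\mathbb R}\min\{f(x),f(x+s)\}\,dx=\int_0^\infty\bigl(|J_u|-s\bigr)_+\,du.
$$
The two integrals agree because $|J_u\cap(J_u-s)|=(|J_u|-s)_+$. The first integrand is logarithmically concave in $(x,s)$, so $G$ is logarithmically concave by Prékopa's theorem. Also, $G\le G(0)=1$.

Suppose that a layer $J$ meets $A$. Then $J\setminus A$ is a union of at most countably many disjoint intervals, each with an endpoint in $A$. Summing the hypothesis over these intervals and using $A\cap B=\varnothing$, we get
$$
|B\cap J|\le t\,|J\setminus A|.\tag{1}
$$
Such layers exist because $a>0$. Define
$$
\ell:=\inf\bigl\{|J\setminus A|:\ J\text{ is a layer that meets }A\bigr\}.
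$$

**Observation:** *Every layer $J$ satisfies*
$$
|B\cap J|\le\min\{|J|,t\ell\}+t\Bigl[\bigl(|J|-\ell\bigr)_+-|A\cap J|\Bigr],\tag{2}
$$
*and the expression in square brackets is non-negative.*

If $J$ meets $A$, then $|J|\ge|J\setminus A|\ge\ell$. The minimum equals $t\ell$ and the bracket equals $|J\setminus A|-\ell\ge0$, so (2) is just (1).

If $J$ misses $A$, the bracket equals $(|J|-\ell)_+\ge0$. Since the layers are nested, $J$ is contained in every layer $J'$ that meets $A$. By (1), $|B\cap J|\le t|J'\setminus A|$ for all such $J'$, whence $|B\cap J|\le\min\{|J|,t\ell\}$. $\square$

Now integrate over the layers. The non-negativity of the bracket gives $G(\ell)\ge a$. Since $\min\{|J|,t\ell\}=|J|-(|J|-t\ell)_+$, inequality (2) gives
$$
\int_Bf\le1-G(t\ell)+t\,[G(\ell)-a].\tag{3}
$$
On the other hand,
$$
G(t\ell)\ge G(\ell)^t\ge a^t+t\,[G(\ell)-a].\tag{4}
$$
The first inequality in (4) is logarithmic concavity together with $G(0)=1$. The second holds because $0<a\le G(\ell)\le1$ and the derivative of $v\mapsto v^t$ is at least $t$ on $(0,1]$. Substituting (4) into (3), we obtain $\int_Bf\le1-a^t$. $\square$

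**Remark:** The function $G$ is known as the *covariogram* of $f$. Its logarithmic concavity is standard and has been used for other purposes, for instance in [BM2]. Slicing into level sets is familiar from proofs of the Prékopa–Leindler inequality. The complementary intervals behind (1), and elementary estimates playing the role of the second inequality in (4), already appear in [DI1]. What this note adds is the choice of $\ell$ and inequality (2), which connect the lemma to the covariogram.

## Related Literature

**Brunn–Minkowski theorem and covariograms**

**BM1.** A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) **34** (1973), 335–343.

**BM2.** D. Alonso-Gutiérrez, J. Bernués and B. González Merino, *Zhang's inequality for log-concave functions*, arXiv:1810.07507.

**Needle decomposition**

**ND1.** L. E. Payne and H. F. Weinberger, *An optimal Poincaré inequality for convex domains*, Arch. Rational Mech. Anal. **5** (1960), 286–292.

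**ND2.** M. Gromov and V. Milman, *Generalization of the spherical isoperimetric inequality to uniformly convex Banach spaces*, Compositio Math. **62** (1987), 263–282.

**ND3.** L. Lovász and M. Simonovits, *Random walks in a convex body and an improved volume algorithm*, Random Structures and Algorithms **4** (1993), 359–412.

**ND4.** M. Fradelizi and O. Guédon, *The extreme points of subsets of $s$-concave probabilities and a geometric localization theorem*, Discrete Comput. Geom. **31** (2004), 327–335.

**Dilation inequalities**

**DI1.** F. Nazarov, M. Sodin and A. Volberg, *The geometric Kannan–Lovász–Simonovits lemma, dimension-free estimates for volumes of sublevel sets of polynomials, and distribution of zeroes of random analytic functions*, arXiv preprint (2001); published version in Algebra i Analiz **14** (2002), no. 2, 214–234.

**DI2.** S. G. Bobkov and F. L. Nazarov, *Sharp dilation-type inequalities with fixed parameter of convexity*, Zap. Nauchn. Sem. POMI **351** (2007), 54–78; J. Math. Sci. **152** (2008), 826–839.

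**DI3.** M. Fradelizi, *Concentration inequalities for $s$-concave measures of dilations of Borel sets and applications*, Electron. J. Probab. **14** (2009), 2068–2090.

**DI4.** S. G. Bobkov and J. Melbourne, *Hyperbolic measures on infinite dimensional spaces*, arXiv:1405.2961.
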